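\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Hyponormal dual Toeplitz operators]{A short proof of the characterization of hyponormal dual Toeplitz operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 47B35; Secondary 47B20.}

\keywords{dual Toeplitz operator, hyponormality, Bergman space, Fock space.}

\begin{abstract}
In this paper, we give a short and self-contained proof of the theorem of Kong, Li, Sun and Zheng that describes all bounded measurable symbols of hyponormal dual Toeplitz operators. Orthogonal complements and a $2\times 2$ determinant produce the required analytic function as a quotient, and no operator factorization is needed. As an application, the criterion is extended to weighted Bergman spaces on arbitrary domains in $\mathbb{C}^n$.
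\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Let $dA$ be normalized area measure on the unit disk $\mathbb{D}$. The analytic functions in $L^2(\mathbb{D},dA)$ form a closed subspace $L^2_a$, the Bergman space, and we write $P$ for the orthogonal projection onto it. For $w\in\mathbb{D}$, the kernel $K_w(z)=(1-\bar{w}z)^{-2}$ satisfies $\langle h,K_w\rangle=h(w)$ for all $h\in L^2_a$. Each $\phi\in L^\infty(\mathbb{D})$ determines a dual Toeplitz operator on $(L^2_a)^\perp$ by
$$S_\phi g=(I-P)(\phi g),$$
and $S_\phi^*=S_{\bar\phi}$. As usual, $H^\infty(\mathbb{D})$ stands for the bounded analytic functions on $\mathbb{D}$. Symbols that agree almost everywhere are identified, and equations involving $\phi$ are understood in this sense.

A bounded operator $T$ on a Hilbert space is hyponormal if $T^*T\geq TT^*$, that is, if $\|T^*x\|\leq\|Tx\|$ for every vector $x$. Stroethoff and Zheng \cite{SZ2002} developed the basic theory of dual Toeplitz operators and determined the normal ones. Ding, Wu and Zhao \cite{Ding2020} determined the hyponormal ones with bounded harmonic symbols. The general case was settled recently by Kong, Li, Sun and Zheng, and our purpose is to give a simpler proof of their theorem.

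\begin{theorem}[\cite{KLSZ}]\label{thm1}
For $\phi\in L^\infty(\mathbb{D})$, the operator $S_\phi$ is hyponormal exactly when at least one of the following holds:
\begin{enumerate}[(i)]
\item $\displaystyle \phi=\frac{\bar{u}f+\bar{f}}{1-|u|^2}$ for some $f,u\in H^\infty(\mathbb{D})$ with $\|u\|_\infty\leq 1$ and $|u(0)|<1$;
\item $\bar\phi-c\phi$ is constant for some $c\in\mathbb{C}$ with $|c|=1$.
\end{enumerate}
\end{theorem}

As observed in \cite{KLSZ}, the two alternatives can be merged into a single condition.

\begin{theorem}[\cite{KLSZ}]\label{thm2}
For $\phi\in L^\infty(\mathbb{D})$, the operator $S_\phi$ is hyponormal if and only if $\bar\phi-u\phi\in H^\infty(\mathbb{D})$ for some $u\in H^\infty(\mathbb{D})$ with $\|u\|_\infty\leq 1$.
\end{theorem}

This is the counterpart of Cowen's criterion for Toeplitz operators on the Hardy space \cite{Cowen1988}, in the form given by Nakazi and Takahashi \cite{Nakazi1993}.

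The substance of Theorem \ref{thm2} is the existence of $u$. The only earlier proof known to us, that of \cite{KLSZ}, works with the Hankel operators $H_\phi h=(I-P)(\phi h)$ on $L^2_a$. Douglas's factorization theorem \cite{Douglas1966} supplies a contraction $B$ with $H_{\bar\phi}=H_\phi B$. Das's theorem \cite{Das1999} on the injectivity of $H_\phi$ then shows that $B$ acts on $H^\infty(\mathbb{D})$ as multiplication by $u=B1$. Finally, the Berezin transform of $B$ gives the bound on $u$.

In the proof below there is no operator to construct or identify. We take \emph{any} nonzero pair $h,k\in L^2_a$ for which $\bar\phi h+\phi k$ is analytic, and put $u=-k/h$. Such a pair exists because a certain closed subspace of $L^2_a\oplus L^2_a$ is proper. For nonconstant $\phi$, all such pairs are proportional by Cramer's rule. This places an explicit vector in that subspace, and hyponormality applied to this vector reads $|k(w)|\leq|h(w)|$.

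Several ingredients have earlier sources. The criterion \eqref{eq:hyp}, the proof of sufficiency, and the algebra leading from Theorem \ref{thm2} to Theorem \ref{thm1} are those of \cite{KLSZ}, written without Hankel operators. Dividing by an analytic function to force analyticity of the symbol is also the idea in the proof of Das's theorem given in \cite{KLSZ}. Encoding a norm inequality in a subspace of pairs is familiar from the work of Ball and Helton \cite{BH1983} on interpolation, and bounding a multiplier by testing on reproducing kernels is standard. No result of these papers is used in our proofs.

Our argument does not need the Bergman space to contain any nonzero bounded function, so it applies well beyond the disk. Let $\Omega\subset\mathbb{C}^n$ be open and connected, let $dV$ be Lebesgue measure, and let $\omega$ be a positive continuous function on $\Omega$. Denote by $L^2_a(\Omega,\omega)$ the space of analytic functions in $L^2(\Omega,\omega\,dV)$, and define $S_\phi$ on its orthogonal complement as before.

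\begin{theorem}\label{thm3}
Assume that $L^2_a(\Omega,\omega)\neq\{0\}$, and let $\phi\in L^\infty(\Omega)$. Then $S_\phi$ is hyponormal if and only if $\bar\phi-u\phi\in H^\infty(\Omega)$ for some $u\in H^\infty(\Omega)$ with $\|u\|_\infty\leq1$.
\end{theorem}

Section \ref{sec2} contains the complete proofs of Theorems \ref{thm1} and \ref{thm2}. In Section \ref{sec3} we prove Theorem \ref{thm3} and apply it to the Fock space.

\section{Proof of the main results}\label{sec2}

In this section we prove Theorem \ref{thm2} and then deduce Theorem \ref{thm1}.

For $g\in(L^2_a)^\perp$, the functions $\phi g$ and $\bar\phi g$ have the same norm, so the Pythagorean theorem gives
$$\|S_\phi g\|^2+\|P(\phi g)\|^2=\|S_\phi^*g\|^2+\|P(\bar\phi g)\|^2.$$
Hence $S_\phi$ is hyponormal if and only if
\begin{equation}\label{eq:hyp}
\|P(\phi g)\|\leq\|P(\bar\phi g)\|\quad\text{for all } g\in(L^2_a)^\perp.
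\end{equation}

\begin{proof}[{\bf Proof of Theorem \ref{thm2}}]
We begin with the necessity. Assume \eqref{eq:hyp}. If $\phi$ is constant we can take $u=0$, so suppose that it is not. Let $\mathcal{M}$ be the closure in $L^2_a\oplus L^2_a$ of the linear space
$$\big\{\big(P(\phi g),P(\bar\phi g)\big):g\in(L^2_a)^\perp\big\}.$$
By \eqref{eq:hyp},
\begin{equation}\label{eq:M}
\|a\|\leq\|b\|\quad\text{for all }(a,b)\in\mathcal{M}.
\end{equation}
Since $\langle h,P(\phi g)\rangle+\langle k,P(\bar\phi g)\rangle=\langle\bar\phi h+\phi k,g\rangle$ for $h,k\in L^2_a$, we have
$$\mathcal{M}^\perp=\big\{(h,k)\in L^2_a\oplus L^2_a:\bar\phi h+\phi k\in L^2_a\big\}.$$
By \eqref{eq:M}, $(1,0)\notin\mathcal{M}$, so we may fix a nonzero pair $(h,k)\in\mathcal{M}^\perp$.

Let $(h_1,k_1)\in\mathcal{M}^\perp$ be arbitrary. The functions
$$F=\bar\phi h+\phi k,\qquad F_1=\bar\phi h_1+\phi k_1,\qquad D=hk_1-kh_1$$
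are analytic, and
$$D\phi=hF_1-h_1F,\qquad D\bar\phi=k_1F-kF_1.$$
If $D\not\equiv0$, then $\phi$ and $\bar\phi$ are both analytic on $\{D\neq0\}$, a connected open set of full measure, and so $\phi$ is constant. Therefore $D\equiv0$.

For $w\in\mathbb{D}$, the inner product of $(h_1,k_1)$ with the vector
$$v_w=\big(-\overline{k(w)}K_w,\ \overline{h(w)}K_w\big)$$
is $D(w)=0$. As $(h_1,k_1)$ was arbitrary, $v_w\in\mathcal{M}^{\perp\perp}=\mathcal{M}$. Since $K_w\neq 0$, \eqref{eq:M} gives
\begin{equation}\label{eq:point}
|k(w)|\leq|h(w)|\quad\text{for all }w\in\mathbb{D}.
\end{equation}
In particular $h\not\equiv0$. Off the zeros of $h$, the functions $u=-k/h$ and $\bar\phi-u\phi=F/h$ are analytic and bounded by $1$ and $2\|\phi\|_\infty$, respectively. Their singularities are thus removable, and both lie in $H^\infty(\mathbb{D})$, with $\|u\|_\infty\leq1$.

We turn to the sufficiency. Let $u$ be as in the statement, and let $g\in(L^2_a)^\perp$ and $h\in L^2_a$. Both $(\bar\phi-u\phi)h$ and $uh$ belong to $L^2_a$, so
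$$|\langle P(\phi g),h\rangle|=|\langle g,\bar\phi h\rangle|=|\langle g,\phi uh\rangle|=|\langle P(\bar\phi g),uh\rangle|\leq\|P(\bar\phi g)\|\,\|h\|.$$
Taking $h=P(\phi g)$ yields \eqref{eq:hyp}.
\end{proof}

It remains to solve the equation $\bar\phi-u\phi=f$ for $\phi$.

\begin{proof}[{\bf Proof of Theorem \ref{thm1}}]
Suppose that $S_\phi$ is hyponormal. Take $u$ from Theorem \ref{thm2} and put $f=\bar\phi-u\phi\in H^\infty(\mathbb{D})$. Then
\begin{equation}\label{eq:solve}
(1-|u|^2)\phi=\bar{u}f+\bar{f}.
\end{equation}
If $|u(0)|<1$, the maximum principle gives $|u|<1$ on $\mathbb{D}$, and (i) follows. If $|u(0)|=1$, it shows that $u$ is a unimodular constant $c$. In that case $\bar{f}=-\bar{c}f$ is analytic, so $f$ is constant and (ii) holds.

Conversely, (i) implies $\bar\phi-u\phi=f$ by substitution, and (ii) is the condition of Theorem \ref{thm2} with $u=c$. In either case $S_\phi$ is hyponormal.
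\end{proof}

\section{Dual Toeplitz operators on general domains}\label{sec3}

Since $\omega$ is locally bounded away from zero, the mean value inequality shows that $L^2_a(\Omega,\omega)$ is closed in $L^2(\Omega,\omega\,dV)$ and has a reproducing kernel $K_w$ at each $w\in\Omega$. We also recall that if $p\not\equiv0$ is analytic on $\Omega$, then $\{p\neq0\}$ is connected, dense and of full measure, and every bounded analytic function on this set extends analytically to $\Omega$ (Riemann's extension theorem).

\begin{proof}[{\bf Proof of Theorem \ref{thm3}}]
Fix a nonzero $p\in L^2_a(\Omega,\omega)$. The derivation of \eqref{eq:hyp} is unchanged, and the proof of Theorem \ref{thm2} needs only two adjustments. First, use $(p,0)$ in place of $(1,0)$ to see that $\mathcal{M}^\perp\neq\{0\}$. Second, $K_w\neq0$ whenever $p(w)\neq0$, so \eqref{eq:point} is obtained on the dense set $\{p\neq0\}$ and extends to $\Omega$ by continuity. The facts recalled above justify the two steps involving the zeros of $D$ and of $h$.
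\end{proof}

\begin{remark}
For $\Omega=\mathbb{C}^n$ and $\omega(z)=e^{-|z|^2}$, the space $L^2_a(\Omega,\omega)$ is the Fock space. Here every hyponormal $S_\phi$ with bounded symbol is normal. Indeed, by Liouville's theorem the functions $u$ and $f=\bar\phi-u\phi$ given by Theorem \ref{thm3} are constant. If $|u|<1$, then $\phi$ is constant by \eqref{eq:solve}. If $|u|=1$, then $\phi-\bar{u}\bar\phi=\bar{f}$, so Theorem \ref{thm3} shows that $S_{\bar\phi}=S_\phi^*$ is hyponormal as well.
\end{remark}

\begin{thebibliography}{9}

\bibitem{BH1983}
J. A. Ball and J. W. Helton, \emph{A Beurling--Lax theorem for the Lie group $U(m,n)$ which contains most classical interpolation theory}, J. Operator Theory \textbf{9} (1983), 107--142.

\bibitem{Cowen1988}
C. C. Cowen, \emph{Hyponormality of Toeplitz operators}, Proc. Amer. Math. Soc. \textbf{103} (1988), 809--812.

\bibitem{Das1999}
N. Das, \emph{The kernel of a Hankel operator on the Bergman space}, Bull. London Math. Soc. \textbf{31} (1999), 75--80.

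\bibitem{Ding2020}
X. Ding, Y. Wu and X. Zhao, \emph{Invertibility and spectral properties of dual Toeplitz operators}, J. Math. Anal. Appl. \textbf{484} (2020), 123762.

\bibitem{Douglas1966}
R. G. Douglas, \emph{On majorization, factorization, and range inclusion of operators on Hilbert space}, Proc. Amer. Math. Soc. \textbf{17} (1966), 413--415.

\bibitem{KLSZ}
L. Kong, Y. Li, D. Sun and D. Zheng, \emph{Hyponormal and subnormal dual Toeplitz operators}, preprint (2026), arXiv:2610.34017.

\bibitem{Nakazi1993}
T. Nakazi and K. Takahashi, \emph{Hyponormal Toeplitz operators and extremal problems of Hardy spaces}, Trans. Amer. Math. Soc. \textbf{338} (1993), 753--767.

\bibitem{SZ2002}
K. Stroethoff and D. Zheng, \emph{Algebraic and spectral properties of dual Toeplitz operators}, Trans. Amer. Math. Soc. \textbf{354} (2002), 2495--2520.

\end{thebibliography}

\end{document}
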